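# Uniqueness of Gibbs point processes with attraction: the optimal stability bound and a close-packing bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baguley, Göbel and Pappik proved that a bounded-range pair potential with local stability constant $L$ and weak temperedness constant $\hat C$ has a unique Gibbs measure at activities $\lambda<e^{-L}/\hat C$. We prove uniqueness in a region containing $\lambda<e^{-B-1}/\hat C$, where $B\le L/2$ is the stability constant, and show that no better bound in terms of $B$ and $\hat C$ exists. The result allows infinite range and extends to Lennard-Jones potentials. We also prove a bound that replaces $\hat C$ by a quantity depending only on the repulsive part of the potential. It extends the recent spectral uniqueness threshold to attractive and slowly decaying potentials.

## 1. Introduction

### 1.1 Setting

Let $\phi:\mathbb R^d\times\mathbb R^d\to(-\infty,\infty]$ be symmetric and measurable, with positive and negative parts $\phi_\pm$. Its diagonal values do not affect the Gibbs measures, and we set $\phi(x,x)=\infty$. Put
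$$f=1-e^{-\phi_+},\qquad p=1-e^{-\phi_-},\qquad\text{so that}\quad f+p=1-e^{-|\phi|}.$$
With $\|k\|=\sup_x\int|k(x,y)|\,dy$, define
$$C_+=\|f\|,\quad C_-=\|p\|,\quad \hat C=\|f+p\|,\quad C_*=\|p+f/e\|,\quad C=\|1-e^{-\phi}\|.$$
We always assume $0<\hat C<\infty$. Note that $C_-\le C_*\le\hat C\le C$.

A *configuration* is a locally finite set $\eta\subset\mathbb R^d$. It is *feasible* if $\phi$ is finite on all pairs of distinct points of $\eta$. For finite $\gamma$ let $H(\gamma)=\sum_{\{x,y\}\subset\gamma}\phi(x,y)$. Let $W_\pm(x,\eta)=\sum_{y\in\eta}\phi_\pm(x,y)$. Set $W=W_+-W_-$ if both sums are finite, and $W=\infty$ otherwise.

The potential is *stable* with constant $B$ if $H(\gamma)\ge-B|\gamma|$ for all finite $\gamma$. It is *locally stable* with constant $L$ if $W(x,\gamma)\ge-L$ for all $x$ and all finite feasible $\gamma$. Applying this to sets of points that attract $x$ gives
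$$W_-(x,\eta)\le L\quad\text{for all feasible }\eta.\tag{1}$$
Hence a locally stable potential is stable with some $B\le L/2$.

Two more constants depend only on $\phi_+$. Let $\sigma\ge0$ be the least number such that
$$\iint f(x,y)\psi(x)\psi(y)\,dx\,dy\ge-\sigma\int\psi^2\quad\text{for all real }\psi\in L^2 .$$
Let
$$v=\sup\Big\{\int a\ :\ a\ge0,\ \sum_{y\in\gamma}a(y)\le1\text{ for all finite feasible }\gamma\Big\}.$$
For a spherical hard core, $v$ is at most the volume per particle at close packing. In general $\sigma,v\le C_+$ (Section 6).

### 1.2 Previous results

**Potentials with attraction.** The Kirkwood–Salsburg equations give uniqueness of the tempered Gibbs measure for $\lambda<e^{-2B-1}/C$ (Penrose [17], Ruelle [19, 20]). For locally stable potentials of bounded range, Baguley, Göbel and Pappik [1] proved uniqueness for
$$\lambda<e^{-L}/\hat C.\tag{2}$$
To my knowledge these are the best general explicit uniqueness bounds.

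**Repulsive potentials.** For $\phi\ge0$, Michelen and Perkins [14] proved uniqueness for $\lambda<e/C$. Göbel, Jenssen, Michelen, Pappik, Perkins and Schiller [7], building on [12], proved it for $\lambda<\lambda_{\rm spec}=1/\sigma$ when $\phi$ decays exponentially.

**Analyticity only.** Procacci and Yuhjtman [18] proved that the Mayer series with free boundary conditions converges for $|\lambda|<e^{-B-1}/\hat C$. The analogous estimate with boundary conditions is worse [6]. For radial locally stable hard-core potentials, He [8] proved that the pressure is analytic for
$$\lambda<e^{1-2T-L}/C,\qquad\text{where } Te^T=eA/C,\quad A=\|e^{\phi_-}-1\|.\tag{3}$$
Whether uniqueness holds in the Procacci–Yuhjtman region is left open in [1], whose authors write that "it is not clear whether it should hold at all".

There are also criteria involving connective constants [8, 15] or percolation thresholds [3, 10], which must be evaluated model by model. I do not claim to improve on these for every potential.

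### 1.3 New results

Call a kernel *dominated* if it is at most $J(x-y)$ for some integrable $J\ge0$. Both $f$ and $p$ are dominated if $\phi$ has bounded range or is translation invariant.

**Theorem 1.** Let $\phi$ be stable with constant $B$, let $p$ be dominated by $J$, and let
$$\lambda<\lambda_1:=\frac{\exp(-B-C_-/C_*)}{C_*}.$$
In particular, this holds whenever $\lambda<e^{-B-1}/\hat C$.

* (a) If $\phi$ is locally stable, with any constant, there is exactly one Gibbs measure.
* (b) If instead $\int|x|^\alpha J(x)\,dx<\infty$ for some $\alpha>0$, there is at most one Gibbs measure satisfying a Ruelle bound (see (5)).

**Theorem 2 (optimality).** Let $d\ge2$, $B>0$ and $c>1/e$. There is a periodic, bounded-range, locally stable potential, stable with constant $B$, that has at least two Gibbs measures at some activity $\lambda<c\,e^{-B}/\hat C$.

**Theorem 3.** Let $\phi$ be locally stable with constant $L$, and let $f+p$ be dominated. There is exactly one Gibbs measure whenever
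$$\lambda e^LM<1,\qquad M:=\min\{\max(\sigma,v),\ \sigma+C_-\}.$$
In particular, this holds whenever $\lambda<e^{-L}/C_+$.

**Corollary 4.** Let $d\ge3$. Let $\phi$ be radial and locally stable, with hard core $\{y:\phi(0,y)=\infty\}$ a ball. Then uniqueness holds for $\lambda<4e^{-L}/C_+$. If $d=3$, the ball has radius $1$, and $\phi\le0$ outside it, then uniqueness holds for $\lambda<\sqrt2\,e^{-L}$.

These statements compare with earlier work as follows.

* For the potential $\beta\phi$, Theorem 1 improves (2) by a factor of at least $e^{\beta L/2-1}$. It answers the question of [1] and removes the bounded-range assumption. Moreover, $\lambda_1$ is at least $e^{L-B}$ times the bound (3) (Section 6), and it equals $e/C$ when $\phi\ge0$.
* For superstable, lower regular potentials with $C<\infty$, tempered Gibbs measures exist and satisfy a Ruelle bound [20, §5]. So for Lennard-Jones potentials, Theorem 1(b) enlarges the Penrose–Ruelle uniqueness region by a factor of at least $e^BC/\hat C$.
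* Dilations preserve $B$ and $\lambda\hat C$. Theorems 1 and 2 therefore show that $e^{-B-1}/\hat C$ is exactly the best bound in terms of $B>0$ and $\hat C$ for the class of potentials in [1]. Optimality within the translation-invariant subclass is not claimed.
* Theorem 3 contains (2) at every temperature, and the attraction need only enter through $L$. The gains over (2) in Corollary 4 are at least $4$ and $5.9$, exceeding the factor $e$ asked for in [1]. For $\phi\ge0$, Theorem 3 gives the uniqueness theorem of [7] with exponential decay weakened to integrable decay.

**Sources of the ideas.** Theorem 1 represents attraction by random bonds, in the manner of Hill [9] and Fortuin–Kasteleyn; see [11] for related percolation results. Stability is used as in [18]. The main new step shows that the bonds percolate in none of the Gibbs measures considered. The clusters then form a repulsive gas, to which we apply the square-root contraction of [14]. Theorem 3 combines a new packing estimate with the Bochner identity of [4, 12, 13], weighted in the style of Combes–Thomas and Helffer–Sjöstrand.

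## 2. Preliminaries

Write $\gamma\Subset\eta$ for a finite subset, $W(\gamma,\eta)=\sum_{x\in\gamma}W(x,\eta)$ (likewise for $W_\pm$), and
$$\int F(\gamma)\,d\gamma=\sum_{n\ge0}\frac1{n!}\int F(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n.$$
For a function $m\ge0$ of bounded support, let $\mu_m$ be the probability measure proportional to $e^{-H(\gamma)}\prod_{x\in\gamma}m(x)\,d\gamma$.

A law $\mu$ on configurations is a *Gibbs measure* at activity $\lambda$ if, for every bounded Borel set $\Lambda$, the conditional law of $\eta\cap\Lambda$ given $\eta\setminus\Lambda$ is $\mu_m$ with $m=\lambda1_\Lambda e^{-W(\cdot,\eta\setminus\Lambda)}$. This is the DLR definition used in [1].

Gibbs measures are carried by feasible configurations. They satisfy the Georgii–Nguyen–Zessin (GNZ) equation: for $F\ge0$,
$$\mathbb E\sum_{\gamma\Subset\eta}F(\gamma,\eta\setminus\gamma)=\int\lambda^{|\gamma|}e^{-H(\gamma)}\,\mathbb E\big[e^{-W(\gamma,\eta)}F(\gamma,\eta)\big]\,d\gamma.\tag{4}$$
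The case $|\gamma|=1$ is equivalent to the DLR property [16]. Equation (4) also holds for $\mu_m$, with $\prod_{x\in\gamma}m(x)$ in place of $\lambda^{|\gamma|}$.

A *Ruelle bound* with constant $z<\infty$ is the inequality
$$\mathbb E\sum_{\gamma\Subset\eta}F(\gamma)\le\int z^{|\gamma|}F(\gamma)\,d\gamma\quad\text{for all }F\ge0.\tag{5}$$

**The locally stable case.** By (1) and (4), every Gibbs measure satisfies (5) with $z=\lambda e^L$. Since $|e^{-W}-1|\le e^{W_-}(1-e^{-W_+-W_-})$, every law on feasible configurations satisfying (5) obeys
$$\mathbb E\,\big|e^{-W(x,\eta\setminus\Lambda)}-1\big|\le ze^L\int_{\Lambda^c}(f+p)(x,y)\,dy.\tag{6}$$

Existence follows by the standard compactness argument. Let $\Lambda_n=[-n,n]^d$. On each bounded set, the marginal densities of $\mu_{\lambda1_{\Lambda_n}}$ are bounded by the integrable function $z^{|\gamma|}$. Along a diagonal subsequence they converge weakly in $L^1$. The limits define a law on feasible configurations satisfying (5). By (1) and (6), $e^{-W(x,\eta\cap\Lambda)}\to e^{-W(x,\eta)}$ in mean as $\Lambda\uparrow\mathbb R^d$, uniformly over all these laws. So the one-point GNZ equation for bounded local test functions passes to the limit. It remains to prove the uniqueness assertions.

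Our kernels are symmetric, so we may take the dominating function $J$ to be even. The following weights handle infinite range.

**Lemma 5.** For every $\varepsilon\in(0,1)$ there is a continuous integrable function $g$, vanishing at infinity, such that $g(x)\ge e^{-|x|}$ and
$$\int J(x-y)\,|g(x)-g(y)|\,dx\le\varepsilon g(y)\quad\text{for all }y.$$
If $\int|x|^\alpha J<\infty$, one can arrange $\int g=O(\varepsilon^{-d(1+1/\alpha)})$.

*Proof.* Choose $R\ge1$ so that $J_R=J1_{\{|x|>R\}}$ has integral at most $\varepsilon/4$. Choose $\delta\in(0,1]$ with $(e^{\delta R}-1)\int J\le\varepsilon/4$. Set
$$g=\sum_{k\ge0}(2J_R/\varepsilon)^{*k}*e^{-\delta|\cdot|}.$$
The series converges uniformly and in $L^1$. It satisfies
$$\int g\le2\int e^{-\delta|x|}dx,\qquad g(x)\le e^{\delta|x-y|}g(y),\qquad J_R*g\le\tfrac\varepsilon2\, g.$$
The region $|x-y|\le R$ therefore contributes at most $\varepsilon g(y)/4$. Its complement contributes at most $(J_R*g)(y)+g(y)\int J_R\le3\varepsilon g(y)/4$. Under the moment condition, take $R=O(\varepsilon^{-1/\alpha})$ and $1/\delta=O(R/\varepsilon)$. ∎

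## 3. Proof of Theorem 1

Let $\mu$ be a Gibbs measure satisfying (5). In case (a) this is no restriction. Put $w=\lambda e^B$. Since $\lambda<\lambda_1$, we can choose $t>0$ and $s>1$ with
$$\kappa:=tC_*<1,\qquad sw\,e^{tC_-}\le t.$$

### 3.1 Two estimates

Define the rooted-tree sum
$$\tau(x)=\int(sw)^{|\gamma|+1}\sum_{\mathcal T\text{ tree on }\gamma\cup\{x\}}\ \prod_{\{y,y'\}\in\mathcal T}p(y,y')\,d\gamma.$$
Let $\tau_n$ be the part coming from trees of depth at most $n$. Then $\tau_0=sw$, and deleting the root gives $\tau_{n+1}(x)=sw\exp\int p(x,y)\tau_n(y)\,dy$. By induction,
$$\tau\le t.\tag{7}$$

Next, stability for two points gives $\phi_-\le2B$. Hence $e^{k\phi_-}-1\le ke^{2kB}p$ for integers $k\ge1$. For $y\in\eta$ we have
$$e^{kW_-(x,\eta)}\le e^{2kB}\sum_{\gamma\Subset\eta\setminus\{y\}}\ \prod_{y'\in\gamma}\big(e^{k\phi_-(x,y')}-1\big).$$
So (5) gives, for all $x$ and all functions $a\ge0$,
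$$\mathbb E\sum_{y\in\eta}a(y)e^{kW_-(x,\eta)}\le c_k\int a,\qquad c_k=ze^{2kB}\exp(zke^{2kB}C_-).\tag{8}$$
We also use
$$e^{W_-(x,\omega)}-1\le e^{W_-(x,\eta)}\sum_{y\in\omega}p(x,y)\quad\text{for }\omega\subset\eta.\tag{9}$$
Together, (8) and (9) show that $\mathbb Ee^{W_-(x,\eta)}$ is bounded in $x$.

### 3.2 The bond graph

Given $\eta\sim\mu$, join each pair $\{x,y\}\subset\eta$ independently with probability $p(x,y)$. Call this graph $G$. By (5), all its degrees are almost surely finite.

For $\gamma\Subset\eta$, let $G[\gamma]$ be the induced subgraph, $G-\gamma$ the graph with $\gamma$ deleted, and $Y_\gamma$ the set of bonds between $\gamma$ and $\eta\setminus\gamma$. Given $\eta$, these three objects are independent. For a finite set $Y$ of such pairs,
$$\mathbb P(Y_\gamma=Y\mid\eta)=e^{-W_-(\gamma,\eta\setminus\gamma)}\pi(Y),\qquad\pi(Y):=\prod_{(x,y)\in Y}\big(e^{\phi_-(x,y)}-1\big).$$
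Therefore (4) gives, for $F\ge0$,
$$\mathbb E\sum_{\gamma\Subset\eta}F(G[\gamma],Y_\gamma,G-\gamma)=\int\lambda^{|\gamma|}e^{-H(\gamma)}\,\mathbb E\Big[e^{-W_+(\gamma,\eta)}\sum_{Y\Subset\gamma\times\eta}\pi(Y)F(G_\gamma,Y,G)\Big]d\gamma.\tag{10}$$
Here $G_\gamma$ is an independent bond graph on $\gamma$.

**Proposition 6.** Almost surely, $G$ has no infinite component.

*Proof.* Let $I=I(G)$ be the set of vertices in infinite components. Fix a bounded Borel set $\Lambda$ and put
$$U(\omega)=\int_\Lambda\big(e^{W_-(x,\omega)}-1\big)\,dx.$$
By Section 3.1, $\mathbb EU(\eta)<\infty$.

*Step 1: a finite piece of $I$.* Let $I'\subset I\setminus\Lambda$ be the set of vertices in infinite components of $G-(\eta\cap\Lambda)$. Put $D=I\setminus I'$, so $D\supset I\cap\Lambda$.

The set $D$ is finite. Indeed, each point of $D\setminus\Lambda$ lies in a finite component of $G-(\eta\cap\Lambda)$ adjacent to $\eta\cap\Lambda$, and there are finitely many such components.

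The graph $G-D$ consists of $G[I']$ and the finite components of $G$. Hence $I(G-D)=I'$. Moreover, $\gamma=D$ has the following properties:

* (i) every bond of $Y_\gamma$ joins $\gamma\cap\Lambda$ to $I(G-\gamma)$;
* (ii) every component of $G[\gamma]$ meets a bond of $Y_\gamma$.

For (i), all neighbours of $D$ lie in $I$, and a vertex outside $\Lambda$ adjacent to $I'$ belongs to $I'$. Property (ii) holds because $D$ is a finite subset of $I$.

*Step 2: the size of $D$.* Apply (10) to
$$F=s^{|\gamma|}\,e^{-tU(I(G-\gamma))}\,1\{\text{(i) and (ii)}\}.$$
The left side is at least $\mathbb E[s^{|D|}e^{-tU(I')}]$.

On the right side, fix $G$ and use $\lambda^{|\gamma|}e^{-H(\gamma)-W_+(\gamma,\eta)}\le w^{|\gamma|}$. Group the sets $Y$ satisfying (i) by their set $S\subset\gamma$ of endpoints in $\gamma$. The weights $\pi(Y)$ in one group sum to $\prod_{x\in S}a(x)$, where
$$a(x)=1_\Lambda(x)\big(e^{W_-(x,I)}-1\big).$$
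If (ii) holds, then $G_\gamma$ contains a spanning forest with exactly one point of $S$ in each tree. Take a union bound over these forests. The exponential formula and (7) give
$$\int(sw)^{|\gamma|}\sum_{\text{rooted forests on }\gamma}\ \prod_{\text{roots}}a\prod_{\text{edges}}p\;d\gamma=\exp\int a\tau\le e^{tU(I)}.$$
This cancels the factor $e^{-tU(I)}$ in $F$, so $\mathbb E[s^{|D|}e^{-tU(I')}]\le1$.

By Jensen's inequality, $\mathbb E|D|\le K\,\mathbb EU(I')$ with $K=t/\log s$. Using (9), we obtain
$$\mathbb E|I\cap\Lambda|\le K\,\mathbb E\sum_{y\in I\setminus\Lambda}\int_\Lambda p(x,y)\,e^{W_-(x,\eta)}\,dx.\tag{11}$$

*Step 3: volume against boundary.* Take $g$ from Lemma 5. The quantity $\Theta=\mathbb E\sum_{y\in I}g(y)$ is finite by (5). Apply (11) to the bounded sets $\Lambda=\{g>\theta\}$ and integrate over $\theta>0$:
$$\Theta\le K\,\mathbb E\sum_{y\in I}\int p(x,y)\,|g(x)-g(y)|\,e^{W_-(x,\eta)}\,dx.\tag{12}$$

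In case (a), (1) gives $\Theta\le Ke^L\varepsilon\Theta$. For small $\varepsilon$ this forces $\Theta=0$.

In case (b), use $e^{W_-}\le Q+Q^{1-k}e^{kW_-}$ with $Q=1/(2K\varepsilon)$. In the second term, enlarge $I$ to $\eta$ and apply (8). Then (12) gives
$$\Theta\le\tfrac12\Theta+KQ^{1-k}c_k\,\varepsilon\int g .$$
Consequently
$$\mathbb E\sum_{y\in I}e^{-|y|}\le\Theta\le c_k(2K\varepsilon)^k\int g.$$
Fix $k>d(1+1/\alpha)$ and let $\varepsilon\to0$. The right side tends to $0$.

In both cases $I=\emptyset$ almost surely. ∎

### 3.3 The gas of clusters

Let $\Gamma$ be the collection of vertex sets of the components of $G$. By Proposition 6, it partitions $\eta$ into finite sets. On nonempty finite sets define
$$\zeta(d\gamma)=\lambda^{|\gamma|}e^{-H(\gamma)}\,\mathbb P(G_\gamma\text{ is connected})\,d\gamma,\qquad f_\gamma(\gamma')=1-e^{-W_+(\gamma,\gamma')}.$$
Neither object depends on $\mu$. Restricting (10) to connected $G[\gamma]$ and empty $Y_\gamma$ gives
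$$\mathbb E\sum_{\gamma\in\Gamma}F(\gamma,\Gamma\setminus\{\gamma\})=\int\mathbb E\Big[F(\gamma,\Gamma)\prod_{\gamma'\in\Gamma}\big(1-f_\gamma(\gamma')\big)\Big]\zeta(d\gamma).\tag{13}$$

**A weight on clusters.** Let $P$ be the integral operator with kernel $p$. Put $b=1-tP1\ge1-\kappa$ and $h(\gamma)=\sum_{x\in\gamma}b(x)$. Telescoping gives $\sum_{k\ge0}(tP)^kb\le1$.

Bound the density of $\zeta$ by $w^{|\gamma|}\sum_{\text{trees on }\gamma}\prod_{\text{edges}}p$. A tree with two marked vertices is a path between them, with a rooted tree attached at each vertex of the path. So (7) gives, for $a\ge0$,
$$\int\sum_{y\in\gamma}a(y)\,h(\gamma)\,\zeta(d\gamma)\le t\int a\sum_{k\ge0}(tP)^kb\le t\int a.\tag{14}$$

By the definition of $C_*$,
$$\frac te\int f(x,y)\,dy\le\kappa-tP1(x)\le\kappa\, b(x).$$
Since $f_\gamma(\gamma')\le\sum_{x\in\gamma}\sum_{y\in\gamma'}f(x,y)$, inequality (14) yields
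$$\int f_\gamma h\,d\zeta\le e\kappa\,h(\gamma).\tag{15}$$

**A recursion.** Let $\mathcal U$ be the class of measurable $[0,1]$-valued functions $u$ on nonempty finite sets with $\int(1-u)\,d\zeta<\infty$. It is closed under products, and it contains every $1-f_\gamma$ by (15). For $u\in\mathcal U$ put
$$Z(u)=\mathbb E\prod_{\gamma\in\Gamma}u(\gamma).$$

Let $u$ and $1-q$ belong to $\mathcal U$, and set $u_\theta=u(1-\theta q)$ for $\theta\in[0,1]$. The product $\prod_{\gamma\in\Gamma}u_\theta(\gamma)$ is Lipschitz in $\theta$ with constant $\sum_{\gamma\in\Gamma}q(\gamma)$, which has finite mean by (13). Hence $Z(u_\theta)$ is absolutely continuous in $\theta$. Differentiating and applying (13) gives, for almost every $\theta$,
$$\frac d{d\theta}Z(u_\theta)=-\int u(\gamma')q(\gamma')\,Z\big(u_\theta(1-f_{\gamma'})\big)\,\zeta(d\gamma').$$
The right side is at least $-Z(u_\theta)\int q\,d\zeta$. Taking $u=1$ shows that $Z>0$ on $\mathcal U$.

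We may therefore define $\rho_u(\gamma)=Z(u(1-f_\gamma))/Z(u)\in[0,1]$. Integrating the logarithmic derivative gives
$$\frac{Z(u(1-q))}{Z(u)}=\exp\Big(-\int_0^1\!\!\int uq\,\rho_{u_\theta}\,d\zeta\,d\theta\Big).\tag{16}$$

**Contraction.** Let $\tilde\mu$ be a second Gibbs measure satisfying a Ruelle bound, with corresponding $\tilde Z$ and $\tilde\rho$. Put
$$\Delta=\sup_{u\in\mathcal U,\ \gamma}\frac{\big(\sqrt{\rho_u(\gamma)}-\sqrt{\tilde\rho_u(\gamma)}\big)^2}{h(\gamma)}\le\frac1{1-\kappa}.$$
With $q=f_\gamma$, equation (16) says that $\sqrt{\rho_u(\gamma)}=e^{-X^2/2}$, where $X$ is the norm of $\sqrt{\rho_{u_\theta}}$ in $L^2(uf_\gamma\,d\zeta\,d\theta)$. The same holds for $\tilde\rho$, in the same $L^2$ space.

The map $X\mapsto e^{-X^2/2}$ is $e^{-1/2}$-Lipschitz. The triangle inequality and (15) therefore give
$$\big(\sqrt{\rho_u(\gamma)}-\sqrt{\tilde\rho_u(\gamma)}\big)^2\le\frac\Delta e\int f_\gamma h\,d\zeta\le\kappa\Delta\,h(\gamma).$$
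Thus $\Delta\le\kappa\Delta$, so $\Delta=0$. Equation (16) with $u=1$ now gives $Z=\tilde Z$.

For bounded Borel $\Lambda$, the function $u(\gamma)=1\{\gamma\cap\Lambda=\emptyset\}$ lies in $\mathcal U$ by (14), and $Z(u)=\mu(\eta\cap\Lambda=\emptyset)$. Void probabilities determine a simple point process, so $\mu=\tilde\mu$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We use Dobrushin's theorem [5]: for $d\ge2$ there is $R_0$ such that the nearest-neighbour hard-core lattice gas on $\mathbb Z^d$ has at least two Gibbs measures at every fugacity above $R_0$.

Put $a=e^B-1$ and fix $\lambda$ with $1/e<\lambda a<c$. Let $\mathcal T$ be the rooted tree of depth $k$ in which every non-leaf vertex has $N$ children. We choose $N$ and $k$ below.

**The potential.** Tile $\mathbb R^d$ by a grid of cubes of volume $|\mathcal T|/N$. Divide every cube in the same way into cells of volume $1/N$, indexed by the vertices of $\mathcal T$. Define:

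* $\phi(x,y)=\infty$ if $x,y$ lie in the same cell, or in the root cells of two cubes sharing a face;
* $\phi(x,y)=-B$ if $x,y$ lie in the same cube, in cells adjacent in $\mathcal T$;
* $\phi(x,y)=0$ otherwise.

This potential is periodic, has bounded range, and is locally stable with constant $(N+1)B$. The attractive pairs of a feasible configuration form a forest, so $\phi$ is stable with constant $B$. Also
$$\hat C\le\frac{(N+1)(1-e^{-B})+2d+1}N.$$
Hence $\lambda e^B\hat C<c$ for all large $N$, uniformly in $k$.

**The effective fugacity of a root.** The cell occupations form a lattice gas with fugacity $\lambda/N$. For one isolated tree of depth $k$, let $y_k/N$ be the ratio of the partition functions with the root occupied and with the root empty. Then $y_0=\lambda$ and $y_{k+1}=\Phi_N(y_k)$, where
$$\Phi_N(y)=\lambda\Big(\frac{1+e^By/N}{1+y/N}\Big)^N=\lambda\Big(1+\frac{ay}{N+y}\Big)^N.$$

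We claim that $\Phi_N(y)>y$ on $[0,NR_0]$ for large $N$. On this interval, for $N\ge2$, the quadratic term of the binomial expansion gives
$$\Phi_N(y)\ge\frac{\lambda a^2y^2}{4(1+R_0)^2}.$$
This exceeds $y$ for $y>y_*$, where $y_*$ does not depend on $N$. On $[0,y_*]$, the functions $\Phi_N$ converge uniformly to $\lambda e^{ay}$. This limit exceeds $y$, because $e^{ay}\ge eay$ and $e\lambda a>1$. The claim follows.

Fix such an $N$, large enough that also $\lambda e^B\hat C<c$. By compactness, $\Phi_N(y)-y$ has a positive lower bound on $[0,NR_0]$. So we can fix $k$ with $y_k/N>R_0$.

**Two Gibbs measures.** Summing out the non-root cells leaves exactly the hard-core lattice gas on $\mathbb Z^d$ at fugacity $y_k/N$. Sample the root occupations from any Gibbs measure of that model. Fill the trees independently according to their conditional laws given the roots, and place a uniform point in each occupied cell.

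The resulting process satisfies the DLR equations for finite unions of cubes. By consistency, it satisfies them for all bounded Borel sets. Different laws of the roots give different processes, so Dobrushin's theorem completes the proof. ∎

## 5. Proof of Theorem 3

Put $z=\lambda e^L$, so $zM<1$. Let
$$k=1-e^{-\phi}=f-(e^{\phi_-}-1).$$
If $J$ dominates $f+p$, then $|k(x,y)|\le e^LJ(x-y)$, because $\phi_-\le L$.

Call $m\ge0$ *admissible* if it has bounded support and $m\le\lambda e^{-W(\cdot,\xi)}$ for some feasible $\xi$. For such $m$, let $\Omega$ be the set of finite feasible subsets of $\{m>0\}$, and put $r(x,\eta)=m(x)e^{-W(x,\eta)}$.

### 5.1 The packing estimate

A point whose birth rate is close to $z$ has already used almost all the attraction that local stability allows. It can then attract very little else. The next lemma makes this precise.

**Lemma 7.** Let $m$ be admissible, $\eta\in\Omega$ and $r=r(\cdot,\eta)$. Then $r\le z$, and for every bounded $\psi$,
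$$\iint r(x)r(y)k(x,y)\psi(x)\psi(y)\,dx\,dy\ge-zM\int r\psi^2.$$

*Proof.* The union $\omega=\eta\cup\xi$ is disjoint and feasible. Fix $x$ and put $\ell=L-W_-(x,\omega)\ge0$. Then $r(x)\le ze^{-\ell}$.

Let $V=\{r>0\}$. If $\gamma\subset V$ is finite and feasible, then $\gamma\cup\omega$ is a feasible disjoint union. So (1) gives $W_-(x,\gamma)\le\ell$. It follows that $\phi_-(x,\cdot)\le\ell$ on $V$, and that $\int_V\phi_-(x,y)\,dy\le v\ell$ by the definition of $v$.

Put $S(x)=\int_V(e^{\phi_-(x,y)}-1)\,dy$. Convexity of the exponential on $[0,\ell]$ gives $S(x)\le v(e^\ell-1)$. The identity $e^{\phi_-}-1=e^{\phi_-}p$ gives $S(x)\le e^\ell C_-$. Hence
$$r(x)\big(\sigma+S(x)\big)\le z\min\big\{\sigma e^{-\ell}+v(1-e^{-\ell}),\ \sigma+C_-\big\}\le zM.$$

The contribution of $f$ to the double integral is at least $-\sigma\int r^2\psi^2$. By symmetry and the inequality $|ab|\le(a^2+b^2)/2$, the contribution of $-(e^{\phi_-}-1)$ is at least $-\int Sr^2\psi^2$. Adding these bounds proves the lemma. ∎

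### 5.2 Dependence on the activity function

Choose $\varepsilon\in(0,1)$ with $c:=1-zM-ze^L\varepsilon/2>0$, and take $g$ from Lemma 5.

**Proposition 8.** Let $F$ be measurable, $[0,1]$-valued, and depend only on $\eta\cap\Lambda$ for a bounded Borel set $\Lambda$. There is $K_F<\infty$ such that for all admissible $m,m'$,
$$|\mu_m(F)-\mu_{m'}(F)|\le K_F\Big(\int g\,|m-m'|\Big)^{1/2}.$$

*Proof.* In Steps 1 and 2, expectations are under $\mu_m$. Write $\nabla_xu(\eta)=u(\eta\cup x)-u(\eta)$. Consider the birth–death generator on $\Omega$,
$$\mathcal Lu(\eta)=\int r(y,\eta)\nabla_yu(\eta)\,dy-\sum_{y\in\eta}\nabla_yu(\eta\setminus y).$$
Under $\mu_m$, $|\eta|$ has all moments. For functions $u,u'$ of polynomial growth in $|\eta|$, the GNZ equation gives
$$\mathbb E[-u'\mathcal Lu]=\mathbb E\int r(x,\eta)\,\nabla_xu'\,\nabla_xu\,dx.\tag{17}$$

*Step 1: the Poisson equation.* The total birth rate is bounded and each point dies at rate one. So the number of points is dominated by an $M/M/\infty$ queue. In particular, the hitting time $T_\emptyset$ of the empty configuration, starting from $\eta$, has mean $O(|\eta|)$. Define
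$$u(\eta)=\mathbb E_\eta\int_0^{T_\emptyset}\big(F(\eta_\theta)-\mu_m(F)\big)\,d\theta,$$
where $(\eta_\theta)$ is the process started at $\eta$. Then $u=O(|\eta|)$.

Conditioning on the first jump gives $-\mathcal Lu=F-\mu_m(F)$ on $\Omega\setminus\{\emptyset\}$. The equation also holds at $\emptyset$, because both sides have mean zero and $\mu_m(\{\emptyset\})>0$. Extend $u$ by zero outside $\Omega$; these values will always be multiplied by zero rates. All integrals below converge absolutely.

*Step 2: a weighted Bochner inequality.* We have $r(y,\eta)-r(y,\eta\cup x)=r(y,\eta)k(x,y)$. Subtracting the Poisson equations at $\eta\cup x$ and at $\eta$ therefore gives, whenever $r(x,\eta)>0$,
$$\begin{aligned}\nabla_xF(\eta)={}&\nabla_xu(\eta)+\int r(y,\eta)k(x,y)\nabla_yu(\eta)\,dy\\&+\sum_{y\in\eta}\nabla_x\nabla_yu(\eta\setminus y)-\int r(y,\eta\cup x)\nabla_x\nabla_yu(\eta)\,dy.\end{aligned}$$
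Multiply by $r(x,\eta)\nabla_xu(\eta)/g(x)$, integrate over $x$, and take expectations. The first term on the right gives
$$\mathcal E(u):=\mathbb E\int r(x,\eta)\frac{(\nabla_xu)^2}{g(x)}\,dx.$$

Apply the GNZ equation to the sum over $y$, and use $r(y,\eta)r(x,\eta\cup y)=r(x,\eta)r(y,\eta\cup x)$. The last two terms then combine to
$$\mathbb E\iint r(x,\eta)\,r(y,\eta\cup x)\,\frac{(\nabla_x\nabla_yu)^2}{g(x)}\,dx\,dy\ge0.$$

For the second term, fix $\eta$ and put $\psi(x)=\nabla_xu/\sqrt{g(x)}$ on $\{r>0\}$. After symmetrising in $x$ and $y$, this term becomes
$$\iint r(x)r(y)k(x,y)\psi(x)\psi(y)\Bigg(1+\frac{\big(\sqrt{g(x)}-\sqrt{g(y)}\big)^2}{2\sqrt{g(x)g(y)}}\Bigg)dx\,dy.$$
By Lemma 7, the part coming from $1$ is at least $-zM\int r\psi^2$. For the other part, use $(\sqrt a-\sqrt b)^2\le|a-b|$ and $|ab|\le(a^2+b^2)/2$. By Lemma 5, its absolute value is at most
$$\frac12\int\frac{r(x)^2\psi(x)^2}{g(x)}\int|k(x,y)|\,|g(x)-g(y)|\,dy\,dx\le\frac{ze^L\varepsilon}2\int r\psi^2.$$

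Applying Cauchy–Schwarz to the left side, we conclude that $c\,\mathcal E(u)\le\sqrt{\mathcal E(F)\mathcal E(u)}$. Hence
$$\mathcal E(u)\le c^{-2}\mathcal E(F)\le K_0:=c^{-2}z\int_\Lambda\frac{dx}{g(x)}.$$
The constant $K_0$ does not depend on $m$. For bounded $a$, equation (17), Cauchy–Schwarz and the bound $r\le e^Lm$ now give
$$\Big|\operatorname{Cov}_{\mu_m}\Big(F,\sum_{x\in\eta}a(x)\Big)\Big|=\Big|\mathbb E\int r\,a\,\nabla_xu\,dx\Big|\le\Big(K_0e^L\int g\,a^2m\Big)^{1/2}.\tag{18}$$

*Step 3: interpolation.* Suppose first that $m'\le m$. Each $m_\theta=m'+\theta(m-m')$, $\theta\in[0,1]$, is admissible, and $\mu_{m_\theta}(F)$ is continuous in $\theta$.

For $\theta>0$, its derivative is the covariance in (18) under $\mu_{m_\theta}$, with $a=(m-m')/m_\theta$ and $0/0=0$. Here $a\le1/\theta$, so $a^2m_\theta\le(m-m')/\theta$. Integrating $\theta^{-1/2}$ over $(0,1]$ proves the claim with constant $2(K_0e^L)^{1/2}$.

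For general $m,m'$, compare both with the admissible function $\min(m,m')$. ∎

### 5.3 Conclusion

Let $\mu$ be a Gibbs measure and let $F$ be as in Proposition 8. For large $n$, the DLR property gives $\mu(F)=\mathbb E\,\mu_{m_n}(F)$, where $m_n=\lambda1_{\Lambda_n}e^{-W(\cdot,\eta\setminus\Lambda_n)}$ is almost surely admissible. Proposition 8, Jensen's inequality and (6) give
$$\big|\mu(F)-\mu_{\lambda1_{\Lambda_n}}(F)\big|^2\le K_F^2z^2\int g(x)\int_{\Lambda_n^c}(f+p)(x,y)\,dy\,dx.$$
The right side tends to $0$ by dominated convergence. So $\mu(F)$ is the same for every Gibbs measure, which proves Theorem 3. ∎

## 6. The constants

**The bounds $\sigma,v\le C_+$.** The first follows from $|\psi(x)\psi(y)|\le(\psi(x)^2+\psi(y)^2)/2$.

For the second we use the Caro–Wei argument. Let $a$ be as in the definition of $v$. Sample $X_1,X_2,\dots$ independently and uniformly from a cube $\Lambda$ with $|\Lambda|>C_+$. Keep $X_i$ if $\phi(X_i,X_j)<\infty$ for all $j<i$. Every finite set of kept points is feasible, and each set $\{y:\phi(x,y)=\infty\}$ has volume at most $C_+$. Taking the expected sum of $a$ over the kept points gives
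$$1\ge\sum_{i\ge1}\frac1{|\Lambda|}\Big(1-\frac{C_+}{|\Lambda|}\Big)^{i-1}\int_\Lambda a .$$
Thus $\int_\Lambda a\le C_+$. Let $\Lambda\uparrow\mathbb R^d$.

**Proof of Corollary 4.** If every translate of a lattice is feasible, averaging over translates shows that $v$ is at most the covolume of the lattice.

Ball [2] proved that $\mathbb R^d$ has a lattice sphere packing covering a fraction at least $2(d-1)2^{-d}$ of space. The hard-core ball has volume at most $C_+$. So $v\le C_+/(2(d-1))\le C_+/4$ for $d\ge3$.

By Plancherel's theorem, $\sigma=\sup(-\hat f)$, where $\hat f$ is the Fourier transform of $f(0,\cdot)$. Average over rotations of a three-dimensional subspace containing the frequency. This writes each value of $\hat f$ as an integral of $f(0,\cdot)$ against values of $(\sin s)/s$, all of which exceed $-1/4$. Hence $\sigma\le C_+/4$, and the first assertion follows from Theorem 3.

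In the second assertion, $C_+=4\pi/3$. The face-centred cubic lattice gives $v\le1/\sqrt2$. Also $\sigma\le C_+/11.6<1/\sqrt2$ by [7, Table 1]. So $M\le1/\sqrt2$. ∎

**Comparison with (3).** For translation-invariant $\phi$ we have $C=C_++A$ and $C_-\le A$. Let $T\in[0,1]$ be as in (3) and put $t=e^{1-T}/C$, so that $tA=T$. Then
$$tC_*\le tA+\frac{t(C-A)}e=T+e^{-T}-\frac Te\le1.$$
The last inequality holds because this convex function of $T$ equals $1$ at $T=0$ and at $T=1$. The function $x\mapsto xe^{-xC_-}$ increases on $[0,1/C_*]$, so
$$e^B\lambda_1\ge te^{-tC_-}\ge te^{-T}=e^{1-2T}/C.$$
Thus $\lambda_1$ is at least $e^{L-B}$ times the bound (3).
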